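# No Line of Fixed Points for Oriented Self-Avoiding Walks on the Honeycomb Torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short-range interaction which depends on the relative orientation of two strands has been predicted to be an exactly marginal perturbation of the two-dimensional self-avoiding walk. We prove that, on the honeycomb torus, a repulsion between parallel strands disappears in the continuum limit. The critical partition function of $q$ parallel oriented loops winding a torus of size $L$ changes by $O((\log\log L)^{-1/4})$ when parallel contacts are penalised or forbidden. This holds on each torus of a given shape for $q\ge2$, and on average over tori for $q=1$. Conformal invariance is not assumed.

## 1. Introduction.

Exact marginality is hard to test in finite systems, where a slowly decaying correction can imitate a shifted exponent. The oriented self-avoiding walk (SAW) is a long-standing example. Cardy [1] identified an interaction between parallel strands with the perturbation $J\bar J$ of the $O(n)$ model. He concluded that, for $n\to0$, a weight $w<1$ for each parallel contact moves the scaling dimension of a source of $q$ oriented lines along a line of fixed points,
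$$x_q(\lambda)=x_q(0)+2\pi\lambda q^2, \tag{1}$$
where $\lambda>0$ depends on $w$ but not on $q$. The exponent $\gamma$ would then vary with $w$.

Enumerations and a transfer matrix calculation gave some support to this [2,3]. Simulations did not [4,5,6], although it was suggested that the walks were too short [7]. The strongest result so far is that of Jacobsen, Nivesvivat and Saleur [8]. Using the conformal bootstrap, they found that $J\bar J$ is absent from the product of two currents. The interaction then couples to the four-leg operator, whose predicted dimension $35/12$ [9] makes it irrelevant. That argument rests on the conjectured conformal field theory. To our knowledge, the rigorous results on this interaction concern only the free energy [2], and none decides whether $\lambda$ vanishes.

Here we settle the question on the torus by a lattice proof. Take the honeycomb lattice whose vertices are the triangles of the equilateral tiling of side one. Its translation group $\Lambda$ is generated by any two of $e_1=(1,0)$, $e_2=(\frac12,\frac{\sqrt3}2)$ and $e_3=e_2-e_1$. The critical fugacity is $z=(2+\sqrt2)^{-1/2}$ [10]. Form the torus with periods $Le_1$ and $u=ae_1+he_2$, where $0\le a<L$ and $h\ge1$, and define
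$$Z_q(L,u;w)=\sum_{\{P_1,\dots,P_q\}}z^{|P_1|+\dots+|P_q|}\,w^{\mathcal M}. \tag{2}$$
The sum is over sets of $q$ disjoint self-avoiding loops, each homologous to $Le_1$ and oriented along it, and $|P|$ is the number of vertices of $P$. The number $\mathcal M$ counts parallel contacts: pairs of occupied edges of a hexagon which lies to the left of one and to the right of the other. We set $0^0=1$.

Our result is as follows. Fix integers $q,K\ge1$. There is a constant $C$ such that, for all large $L$ and all $0\le w\le1$,
$$0\le Z_q(L,u;1)-Z_q(L,u;w)\le \frac{C}{(\log\log L)^{1/4}}\qquad(q\ge2,\ h\le KL), \tag{3}$$
$$0\le\frac1{KL^2}\sum_{u:\,h\le KL}\big[Z_1(L,u;1)-Z_1(L,u;w)\big]\le \frac{C}{(\log\log L)^{1/4}}. \tag{4}$$
Moreover, there is an absolute constant $K_0$ such that, for every $q\ge1$,
$$C^{-1}\le Z_q(L,u;1)\le C\qquad(2K_0qL\le h\le KL). \tag{5}$$

To compare this with [1], note that the current there has no self-contractions at $n=0$. It may therefore be replaced by its uniform value, which is $qLe_1/\mathcal A$ on a torus of area $\mathcal A$. With the normalisation fixed by (1), this reasoning predicts
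$$Z_q(w)/Z_q(1)\to\exp(-4\pi^2\lambda q^2L^2/\mathcal A). \tag{6}$$
By (3)–(5) the ratio in fact tends to $1$ on the tori in (5), apart from a vanishing fraction of them when $q=1$. Hence $\lambda=0$, even when parallel contacts are forbidden.

Equations (3) and (4) also cover long tori, where $x_q$ is read off from the decay $\exp(-2\pi x_qL^2/\mathcal A)$ of the continuum limit of $Z_q$. Whenever these limits exist, they and the dimensions they define are independent of $w$. We do not prove that they exist, nor do we treat $\gamma$ in the plane directly.

In Sec. 2 we study a gas of loops winding a cylinder, at fugacity $-\sqrt2$. Its positivity gives the total weight of winding loops up to constants. It also shows that a long walk rarely avoids a small translate of itself. In Sec. 3 we use this to show that very few translates of a typical loop can touch a given curve without meeting it, and we deduce (3)–(5).

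## 2. Analysis of winding loops on a cylinder.

The *mass* of a set of walks or loops is the sum of their weights $z^{|\gamma|}$. The letters $c,C$ denote positive constants, and $\asymp$ denotes equality up to such constants. A *row* is the band between neighbouring horizontal lines of the tiling, and a *port* is the midpoint of a side of a triangle.

In a strip of $T$ rows, a SAW from a fixed bottom port is a *bridge* if it ends at the top and an *arch* if it ends at the bottom. Their masses are $B_T$ and $A_T$, with $B_0=1$ and $A_0=0$. Let $G(k)$ be the mass of half-plane arches with displacement $ke_1$. Let $S(R)$ be the largest mass of all SAWs from one vertex which stay in a box of side $R$. Write $W(\gamma)$ for the total turning of $\gamma$, and $\alpha=\cos(3\pi/8)$.

We use four known results. In a finite convex union of triangles, the walks from a given boundary port to the boundary have $|W|\le\pi$ and satisfy [10; 11, Lemma 2.1]
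$$\sum_\gamma z^{|\gamma|}\cos(3W(\gamma)/8)=1. \tag{7}$$
The other three come from recent preprints, respectively [11, Theorem 1.1], [12] and [13, Sec. 3]:
$$\alpha A_T+B_T=1,\qquad B_T\asymp(1+T)^{-1/4}, \tag{8}$$
$$G(k)\asymp|k|^{-5/4}, \tag{9}$$
$$S(R)\le C(1+R)^{C_1}\quad\text{for some fixed }C_1. \tag{10}$$

Subtracting two such identities gives a comparison, used in this way in [14]. Let $D'\subset D$ be convex domains with the same starting port, where $D$ may be a strip. The boundary-to-boundary walks of $D$ which leave $D'$ have mass at most $\alpha^{-1}$ times that of the walks of $D'$ which end on the part of $\partial D'$ inside $D$.

Now identify points differing by $me_1$, where $m\ge1$. (The double edges for $m=1$ are harmless.) Let $b^{(m)}_T$ and $a^{(m)}_T$ be the masses of bridges and arches in $T$ rows of this cylinder. They count those bridges and arches of the strip which avoid their own translates by all non-zero multiples of $me_1$. We claim that
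$$B_T-Cm^{-1/4}\le b_T^{(m)}\le B_T. \tag{11}$$

For the lower bound, take an upright triangle $\Delta$ of side $m$. Number the ports on its base and on its left side by $0,\dots,m-1$, starting from their common corner. The mass of walks from base port $i$ to left port $j$ is symmetric in $i$ and $j$. If $j\ge i$, the walk leaves the lowest $i$ rows, so by the comparison these walks, summed over $j\ge i$, have mass at most $B_i/\alpha$.

All walks from the base to the slanted sides therefore have mass at most $4\alpha^{-1}\sum_{i<m}B_i\le Cm^{3/4}$. Some base port contributes at most $Cm^{-1/4}$. Comparing the strip with its intersection with $\Delta$, the bridges from that port which leave $\Delta$ have mass at most $Cm^{-1/4}$. Those inside $\Delta$ fit on the cylinder, which proves (11).

### A gas of winding loops.

For a finite set $\Omega$ of vertices of the cylinder, let $\nu(\Omega)$ be the mass of the non-contractible, or *winding*, loops in $\Omega$, counted without orientation. Define
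$$\Xi(\Omega)=\sum_{\mathcal P}\ \prod_{P\in\mathcal P}\big(-\sqrt2\,z^{|P|}\big), \tag{12}$$
where $\mathcal P$ runs over the sets of disjoint winding loops in $\Omega$, including the empty set. For $v\in\Omega$,
$$\Xi(\Omega)=\Xi(\Omega\setminus v)-\sqrt2\sum_{P\ni v}z^{|P|}\,\Xi(\Omega\setminus P). \tag{13}$$

Let $\Omega$ consist of $T$ rows, possibly with some upward-pointing triangles of the bottom row removed. Start a walk at the bottom port of one which remains. Then
$$\Xi(\Omega)=\sum_\gamma z^{|\gamma|}\cos(3W(\gamma)/8)\,\Xi(\Omega\setminus\gamma), \tag{14}$$
the sum being over SAWs ending at a boundary port of $\Omega$. This is a cylinder version of the parafermionic identity [10,15].

To prove it, grow the walk one vertex at a time and put $F(\gamma)=z^{|\gamma|}e^{3iW(\gamma)/8}\,\Xi(\Omega\setminus\gamma)$. Initially $F=\Xi(\Omega)$. A walk about to enter a new vertex $v\in\Omega$ has two extensions $\gamma_\pm$. Since $2z\cos(\pi/8)=1$, (13) gives
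$$F(\gamma)=F(\gamma_+)+F(\gamma_-)-\sqrt2\,z^{|\gamma|}e^{3iW(\gamma)/8}\sum_{P\ni v}z^{|P|}\,\Xi(\Omega\setminus\gamma\setminus P). \tag{15}$$
Iterate until the walk either leaves $\Omega$ or is about to re-enter a vertex $v$ which it has visited.

In the second case the walk consists of a stem $\gamma$ and a loop $P$ through $v$, traversed in either direction. The turning added to that of the stem is $\Theta-2t$, where $\Theta$ is the total turning of $P$ and $t=\pm\pi/3$ is its turn at $v$. Both change sign when $P$ is reversed.

If $P$ is contractible, the stem lies outside it, so $\Theta-2t=\pm4\pi/3$ and the two directions cancel. If $P$ winds, then $\Theta=0$. The two phases then add to $2\cos(\pi/4)=\sqrt2$ and cancel the corresponding term in the last sum of (15). Only the walks leaving $\Omega$ survive, and the real part is (14).

### Positivity.

Despite the negative fugacity, $\Xi$ is positive on every finite set. We first recall an argument of Shearer [16]. Suppose that $\Xi>0$ on all subsets of $\Omega\setminus v$, and put $R(\Omega,v)=\Xi(\Omega)/\Xi(\Omega\setminus v)$. Then
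$$R(\Omega,v)\le1-\sqrt2\sum_{v\in P\subset\Omega}z^{|P|},\qquad R(\Omega,v)\le R(\Omega',v)\quad(v\in\Omega'\subset\Omega). \tag{16}$$
Indeed, divide (13) by $\Xi(\Omega\setminus v)$. Removing the other vertices of $P$ one at a time writes $\Xi(\Omega\setminus P)/\Xi(\Omega\setminus v)$ as a product of factors $1/R$ for smaller sets. By induction on $|\Omega|$, each factor is at least $1$, and it does not increase when $\Omega$ is replaced by $\Omega'$, which also contains fewer loops. This proves (16). In particular, if $\Xi(\Omega)>0$ as well, then $\Xi>0$ on all subsets of $\Omega$.

Now build the cylinder downwards, row by row. In each new row, first add the downward-pointing triangles. They are dead ends and create no loops. Then add the upward-pointing triangles one at a time. When $v$ is added, apply (14) with the walk starting at the bottom port of $v$. Every walk contains $v$, so every $\Xi(\Omega\setminus\gamma)$ is already known to be positive.

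A walk ending at the top has $W=0$, and one ending at the bottom has $W=\pm\pi$. A walk ending at a missing triangle becomes an arch after one more turn of $\pm\pi/3$, so it has $|W|\le4\pi/3$. All cosines in (14) are thus non-negative, and the bridges contribute a positive amount. Hence $\Xi(\Omega)>0$, and the induction continues.

Adding vertices one at a time in (16) and in (13) now gives, for $\Omega'\subset\Omega$,
$$0<\Xi(\Omega)\le e^{-\sqrt2\,\nu(\Omega)},\qquad \Xi(\Omega')-\Xi(\Omega)\le\sqrt2\,[\nu(\Omega)-\nu(\Omega')]. \tag{17}$$

### The mass of winding loops.

Let $\sigma_m(H)$ be the mass of the winding loops whose lowest row is a given one and which occupy at most $H$ rows. Write $\sigma_m=\sigma_m(\infty)$. Take $\Omega$ to be $T$ complete rows. A bridge meets every winding loop, so (14) reads
$$\Xi(\Omega)=b^{(m)}_T+\alpha\sum_{\text{arches}}z^{|\gamma|}\,\Xi(\Omega\setminus\gamma). \tag{18}$$
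By (17), for every $H\le T$,
$$b_T^{(m)}\le\exp\big[-\sqrt2\,(T-H)\,\sigma_m(H)\big]. \tag{19}$$

We first bound $\sigma=\sigma_m(T)$ from below. An arch with displacement at least $m$ meets its translate by $me_1$. Since $\alpha\sum_kG(k)=1$ by (8), it follows from (9) that $1-\alpha a_T^{(m)}\ge cm^{-1/4}$.

Number the rows from $0$. The arches meeting a loop whose lowest row is $y$ have mass at most $A_\infty-A_y=B_y/\alpha$. Insert into (18) the second inequality of (17), with $\Omega'=\Omega\setminus\gamma$. The same inequality with $\Omega'$ empty gives $\Xi(\Omega)\ge1-\sqrt2\,T\sigma$. Hence
$$(1-\sqrt2\,T\sigma)\big(1-\alpha a_T^{(m)}\big)\le B_T+\sqrt2\,\sigma\sum_{y<T}B_y\le CT^{-1/4}(1+T\sigma).$$
Take $T=K_0m$, with $K_0$ a large absolute integer. Then $\sqrt2\,T\sigma<\frac12$ is impossible, so for all $m\ge1$
$$\sigma_m(K_0m)\ge c/m. \tag{20}$$
Together with (19), this gives for all $m$ and $T$
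$$b_T^{(m)}\le Ce^{-cT/m}. \tag{21}$$

For the upper bound we use Kesten's renewal structure [17]. Cutting at each horizontal circle which is crossed only once decomposes a bridge on the cylinder uniquely into irreducible bridges, and these may be concatenated freely. Let $\phi(s)$ be one minus their mass, weighted by $e^{-s\cdot\text{height}}$. Then $\phi$ is concave. The series $\sum_Tb_T^{(m)}e^{-sT}$ equals $1/\phi(s)$ if $\phi(s)>0$, and diverges otherwise.

By (8) and (11), $\phi(s)\asymp s^{3/4}$ for $M_1/m\le s\le1$, provided that the constant $M_1$ is large. Choose a larger constant $M_2$ such that $\phi(M_2/m)\ge2\phi(M_1/m)$ for all large $m$. Concavity gives $\phi\big((2M_1-M_2)/m\big)\le0$, and therefore
$$\limsup_{T\to\infty}T^{-1}\log b_T^{(m)}\ge-M_2/m.$$
Compare this with (19) and then let $H\to\infty$. For all large $m$,
$$\sigma_m\le C/m. \tag{22}$$

## 3. Application to parallel contacts.

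Say that a walk $I$ has the *chord* $v\in\Lambda$ if $I$ and $I+v$ share a vertex. Put $\rho(r)=\lfloor r/(A\log r)\rfloor$, with a constant $A$ fixed below. Call $I$ *rich at scale $r$* if, for two of the three directions $e_j$, it has all the chords $me_j$ with $1\le m\le\rho(r)$. Otherwise call it *poor*.

Consider the poor walks from a given vertex which have diameter at most $2r$ and ends at least $r/3$ apart. We claim that, for large $r$, their mass is at most
$$Cr^{2C_1+2-cA}. \tag{23}$$

Such a walk lacks a chord in each of two directions. Its end-to-end vector makes an angle of at least $30^\circ$ with one of these, which by symmetry we take to be $e_1$. The walk therefore contains a bridge, of height $T$ with $r/7\le T\le3r$, which lacks a chord $me_1$ with $m\le\rho(r)$.

This bridge lies to the left of its translate by $me_1$, and hence to the left of its translates by all positive multiples of $me_1$. It therefore fits on the cylinder. Bound its mass by (21), and the two remaining pieces of the walk by (10). Summing over $m$ and $T$ gives (23). We fix $A$ so that the exponent in (23) is at most $-C_1-2$.

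From now on $L$ is large. A *scale* is a power of two between $r_0=\exp[(\log L)^{2/3}]$ and $\sqrt L$. Lift a winding loop on the cylinder of circumference $L$ to a periodic curve $P$ in the plane, oriented along $e_1$.

For a vertex $p\in P$, follow $P$ forwards from $p$. Let $I_r(p)$ begin at the first vertex at distance at least $r/2$ from $p$, and stop just before the first vertex at distance at least $r$. It lies within distance $r$ of $p$, and its ends are at least $r/3$ apart. The arcs at different scales are disjoint. Put $k=\lceil(\log L)^{1/2}\rceil$. Call $P$ *regular* if, for every $p$, the arc $I_r(p)$ is poor at scale $r$ for fewer than $k$ scales.

Among loops with a given lowest row and at most $2KL^2$ vertices,
$$\text{the irregular loops have mass at most }L^{-2}. \tag{24}$$
To see this, choose a vertex $p$ with poor scales $r_1<\dots<r_k$. There are at most $CL^3$ possible positions for $p$. Cut one period of $P$ into the arcs $I_{r_i}(p)$, the walks leading up to each of them, and a final piece.

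The walk leading to $I_{r_i}(p)$ stays within distance $r_i$ of $p$. By (10) and (23), the two together contribute at most $1/r_i$. The final piece contributes at most $CL^{2C_1}$. Summing over the scales bounds the mass by $CL^{2C_1+3}(2/r_0)^k$. This proves (24), since $k\log r_0\ge(\log L)^{7/6}$.

### Translates which touch a given curve.

Let $X$ be any union of unbounded lattice paths. Define
$$E(P,X)=\{v\in\Lambda:\ P+v\text{ is disjoint from }X\text{ and comes within distance }2\text{ of it}\}.$$
A *box* is a translate of $\{ae_1+he_2:0\le a,h<L\}$. We show that, for every regular $P$, every $X$ and every box $Q$,
$$|E(P,X)\cap Q|\le\varepsilon L^2,\qquad\varepsilon=C_*(\log\log L)^{-1/4}, \tag{25}$$
where $C_*$ is an absolute constant. The argument is deterministic. Its first part is a form of mean porosity [18]. Its second part, which encloses a point by translates of a curve, adapts an idea from the study of sums of planar connected sets [19].

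Suppose that (25) fails. Write $E=E(P,X)$ and $M=\lceil(50/\varepsilon)^3\rceil$. For each $v\in E\cap Q$, choose a vertex $p(v)\in P$ such that $p(v)+v$ is within distance $3$ of $X$.

Call $v$ *blocked at scale $r$* if one of the three lattice lines through $v$ contains $\rho(r)$ consecutive points outside $E$, all within $4Mr$ steps of $v$. Among the points $v\in E\cap Q$, let $N_r$ count those which are blocked, and let $N'_r$ count those for which $I_r(p(v))$ is poor. Then
$$\sum_r\frac{N_r+N_r'}{A\log r}\le CML^2. \tag{26}$$

To prove this, note that at most $4L$ lattice lines meet $Q$, each in at most $L$ points. Extend each such segment by $4M\sqrt L$ steps at both ends, so that it has at most $2L$ points. Divide its points outside $E$ into maximal runs.

A run of length $g$ can cause blocking at scale $r$ only if $\rho(r)\le g$, and it then blocks at most $8Mr$ points. Since $\rho(r)$ grows geometrically along the scales, the run contributes at most
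$$\sum_{r:\,\rho(r)\le g}\frac{8Mr}{A\log r}\le CMg.$$
The runs have total length at most $8L^2$, which bounds the terms in $N_r$. Regularity gives $\sum_rN'_r\le kL^2$, and $k\le\log r_0$. This proves (26).

On the other hand, $\sum_r1/(A\log r)\ge c\log\log L$. Some scale $r$ therefore has
$$N_r+N_r'\le CML^2/\log\log L\le\varepsilon L^2/2,$$
provided that $C_*$ is large enough. Fix this scale. At least $\varepsilon L^2/2$ points of $E\cap Q$ are unblocked and have a rich arc. For a third of them the arc is rich in the same two directions $e,e'$. Call this set $E^*$.

Partition $\Lambda$ into arrays of the form $\{v_0+4r(ie+je'):0\le i,j<M\}$. The arrays which meet $Q$ contain at most $2L^2$ points in all. One of them thus has at least $\varepsilon M^2/12$ points in $E^*$, and this number exceeds $4M^{5/3}$. By the Kővári–Sós–Turán theorem [20], an $M\times M$ array with more than $4M^{5/3}$ marked points has three rows and three columns whose nine intersections are all marked.

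Let $v$ be the central one of these nine points, and let $\Pi$ be the parallelogram through the other eight. The distance from $v$ to $\Pi$ exceeds $3r$. The four corners of $\Pi$ are unblocked. Hence the points $v_1,v_2,\dots$ of $E$ on $\Pi$, taken in cyclic order, differ successively by $\pm me$ or $\pm me'$ with $m\le\rho(r)$.

Put $p=p(v)$ and $I=I_r(p)$. Since $I$ is rich in the directions $e$ and $e'$, each $I+v_i$ meets the next. Joining the successive common vertices gives a closed path in $\bigcup_i(I+v_i)$. Its $i$th piece lies in the disc of radius $r$ about $p+v_i$, so the path is homotopic to $p+\Pi$ within the $r$-neighbourhood of $p+\Pi$.

The path therefore winds around the point of $X$ lying within distance $3$ of $p+v$. That point is joined to infinity in $X$, so $X$ meets some $I+v_i\subset P+v_i$. This contradicts $v_i\in E$, and proves (25).

### The torus.

A configuration in (2) lifts to a family of disjoint periodic curves in the plane, ordered from bottom to top. Each hexagon lies entirely on one side of each curve, so a parallel contact must involve two different curves. These border a common hexagon, so they are consecutive and within distance $2$ of each other. For $q\ge2$ they come from different loops, while for $q=1$ they have the form $P$ and $P+u$. The difference $Z_q(1)-Z_q(w)$ is non-negative and at most the mass of the configurations in which this happens.

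A loop on the torus has at most $2KL^2$ vertices. It has exactly one lift to the cylinder of circumference $L$ whose lowest row is among $0,\dots,h-1$. By (22) and (24), the loops on the torus have total mass at most $h\sigma_L\le C$, and the irregular ones have mass at most $K/L$.

Let $q\ge2$. Fix one loop of the touching pair, and let $X$ be the union of its lifts. The weight of the other loop $P$ is translation invariant, so we may average over its translates on the torus. If $P$ is regular, (25) shows that a fraction at most $\varepsilon$ of these lie in $E(P,X)$. Dropping all constraints on the remaining $q-2$ loops gives
$$Z_q(1)-Z_q(w)\le(h\sigma_L)^{q-1}\big(\varepsilon h\sigma_L+K/L\big),$$
which is (3).

For $q=1$, the period $u$ itself plays the part of the translation:
$$Z_1(L,u;1)-Z_1(L,u;w)\le KL\sum_Pz^{|P|}\,\mathbf 1[u\in E(P,P)].$$
Here $P$ runs over the winding loops with lowest row $0$ and at most $2KL^2$ vertices, a set which does not depend on $u$. The periods with $h\le KL$ fill $K$ boxes. By (24) and (25), the average of the right-hand side over them is at most $KL(\varepsilon\sigma_L+L^{-2})$. With (22), this is (4).

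Finally, $Z_q(1)\le(h\sigma_L)^q\le C$. If $h\ge2K_0qL$, the torus contains $q$ disjoint bands of $2K_0L$ rows. By (20), the winding loops in each band have mass at least $c$. Choosing one loop in each band gives $Z_q(1)\ge c^q$, which completes the proof of (5).

## Conclusions.

We have shown that critical self-avoiding loops winding the honeycomb torus make no parallel contacts at all, apart from a set of configurations whose mass tends to zero. For $q=1$ this holds on all but a vanishing fraction of tori. It rules out the line of fixed points of [1] on this lattice, and proves in this geometry the irrelevance predicted in [8].

The form of the interaction played little part. The distance $2$ in (25) may be replaced by any $\ell\le r_0-1$ without changing the proof. Thus (3) and (4) hold for any weight between $0$ and $1$ which equals $1$ unless two lifted curves come within distance $\ell$.

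Several questions remain open. The four-leg dimension suggests a correction of order $L^{-11/12}$, far smaller than our bound. The lower bound in (5) is proved only for sufficiently wide tori, and the attractive case $w>1$ is not covered. Our result also takes the continuum limit at fixed shape. A direct proof that $\gamma$ is constant in the plane would have to control contacts on all scales around a free end at once, and we have not obtained one.
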